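\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{prf}{Proof}

\def\bz{\bar{z}}
\def\dd{\partial}
\def\dbar{\bar\partial}
\def\ed{\mathrm{d}}
\def\pauli{\mathfrak{P}}
\def\dirac{\mathfrak{D}}
\let\phi=\varphi
\numberwithin{equation}{section}

\title[Absence of zero modes for the Pauli operator]{A short proof of the absence of zero modes\\ for the Pauli operator in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Pauli operator in $\mathbb{R}^{2d}$, $d\geq 2$, with a magnetic field of complex type $(1,1)$. Persson proved that its kernel is trivial when the field is $O(|x|^{-\rho})$ for some $\rho>2$. We give a short proof of this theorem, based on the Newton potential and Plancherel's theorem. In a separate section we find the exact number of zero modes for scalar potentials of logarithmic growth, confirming a formula proposed by Ogurisu in 1993.
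\end{abstract}

\maketitle

\section{Introduction and main result}

A zero mode of the Pauli operator $\pauli$ is a square integrable spinor which $\pauli$ annihilates. Whether a given magnetic field has zero modes depends strongly on the dimension of the space.

In the plane, Aharonov and Casher~\cite{ac} showed that a compactly supported field has them whenever its flux is large enough. In three dimensions no comparable description is known; see~\cite{fl} for a discussion, and for necessary conditions in all dimensions above two.

In even dimensions, Shigekawa~\cite{sh} expressed $\pauli$ through the $\dbar$ operator for fields of the form $B=2i\dd\dbar W$. Ogurisu~\cite{og} then proposed a formula for the number of zero modes when the scalar potential $W$ grows logarithmically. Persson~\cite{pe} found an error in its proof, recovered a part of the formula, and proved that fields with faster than quadratic decay have no zero modes.

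Persson's proof, the only one we know of, has two steps. First, a bounded $W$ is obtained from two applications of a quoted decay estimate. Next, a zero mode is written as $\dbar\beta$ by the Bochner-Martinelli-Koppelman formula, $\beta$ is estimated by the Hardy-Littlewood-Sobolev inequality, and one integrates by parts. This takes two limiting arguments with cut-off functions, and the forms of lowest and highest degree are treated separately.

We keep the division into two steps, but make each of them a short computation. The bounded $W$ is the Newton potential of the trace of $B$. If $\psi$ is a zero mode, then the Fourier transforms of $e^{W}\psi$ and $e^{-W}\psi$ are orthogonal at almost every point, and so
\[
\|\psi\|^2=\langle e^{W}\psi,e^{-W}\psi\rangle=0.
\]
No $\dbar$ equation has to be solved, and there are no cut-off functions and no cases.

The ideas have classical sources. The factors $e^{\pm W}$ come from~\cite{ac,sh}. Solving $2i\dd\dbar W=B$ through the Poisson equation for the trace goes back to Lelong~\cite{le} and to Mok, Siu and Yau~\cite{msy}. The second step is a concrete form of the principle that reduced $L_2$ cohomology depends only on which forms are square integrable, see for example~\cite{lo}. We do not rely on any result from these papers.

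\subsection{The Pauli operator}

The magnetic field is a smooth, real and closed two-form
\[
B=\sum_{j<k}b_{j,k}(x)\,\ed x^j\wedge\ed x^k
\]
on $\mathbb{R}^{2d}$. As in~\cite{sh,og,pe}, we take $B$ to be of type $(1,1)$ in the coordinates $z^j=x^{2j-1}+ix^{2j}$. In real terms this means that
\begin{equation}\label{eq:type}
b_{2j-1,2k-1}=b_{2j,2k},\qquad b_{2j-1,2k}=-b_{2j,2k-1},\qquad 1\leq j<k\leq d.
\end{equation}

Choose a smooth real one-form $a=\sum_j a_j\,\ed x^j$ with $\ed a=B$, and Hermitian $2^d\times2^d$ matrices $\gamma^1,\ldots,\gamma^{2d}$ with $\gamma^j\gamma^k+\gamma^k\gamma^j=2\delta^{jk}$. With $\Pi_j=-i\,\dd/\dd x^j-a_j$, the Dirac and Pauli operators act on $C_0^\infty\otimes\mathbb{C}^{2^d}$ by
\[
\dirac=\sum_{j=1}^{2d}\gamma^j\Pi_j,\qquad
\pauli=\dirac^2=\sum_{j=1}^{2d}\Pi_j^2+\sum_{j<k}ib_{j,k}\gamma^j\gamma^k.
\]
On this domain $\pauli$ is essentially self-adjoint in $L_2(\mathbb{R}^{2d})\otimes\mathbb{C}^{2^d}$, see~\cite{ch}, and we use the same letter for its closure. Two choices of $a$ differ by $\ed f$ with $f$ smooth and real, and multiplication by $e^{if}$ intertwines the two operators. Hence $\dim\ker\pauli$ does not depend on the gauge. Inner products are linear in the first argument, and $\lambda$ is Lebesgue measure.

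\subsection{The main result}

\begin{thm}[Persson]\label{thm:main}
Let $d\geq2$, and let the magnetic field $B$ satisfy~\eqref{eq:type}. If, for some $C>0$ and $\rho>2$,
\[
|B(x)|\leq C(1+|x|)^{-\rho},\qquad x\in\mathbb{R}^{2d},
\]
then $\dim\ker\pauli=0$.
\end{thm}

The condition $d\geq2$ is also that of~\cite{pe}, where it is stated in the abstract of the published version. It is necessary by~\cite{ac}. The proof of the theorem consists of Section~\ref{sec:complex} and Section~\ref{sec:proof}. Section~\ref{sec:log}, on Ogurisu's formula, is not needed for it.

\subsection{Complex analysis and the Dirac operator}\label{sec:complex}

We recall Shigekawa's decomposition of $\dirac$, written with matrices instead of differential forms. Put $\dd_j=\dd/\dd z^j$, $\dbar_j=\dd/\dd\bz^j$ and $c_j=\frac12(\gamma^{2j-1}-i\gamma^{2j})$. Then
\begin{equation}\label{eq:car}
c_jc_k+c_kc_j=0,\qquad c_jc_k^*+c_k^*c_j=\delta_{jk}.
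\end{equation}
The operator $Q$, which plays the role of $\dbar$, and its formal adjoint are
\[
Q=-2i\sum_{j=1}^d c_j\dbar_j,\qquad Q^*=-2i\sum_{j=1}^d c_j^*\dd_j.
\]
By~\eqref{eq:car} we have $Q^2=0$.

Suppose that $B=2i\dd\dbar W$, with $W$ smooth and real. We then use the gauge $a=i(\dbar-\dd)W$, that is, $a_{2j-1}=-\dd W/\dd x^{2j}$ and $a_{2j}=\dd W/\dd x^{2j-1}$. In this gauge
\[
\Pi_{2j-1}+i\Pi_{2j}=-2i\,e^{-W}\dbar_j\,e^{W},\qquad
\Pi_{2j-1}-i\Pi_{2j}=-2i\,e^{W}\dd_j\,e^{-W}.
\]
Multiplying these by $c_j$ and $c_j^*$, respectively, and summing, we get
\[
\dirac=Q_W+Q_W^*,\qquad Q_W=e^{-W}Qe^{W},\qquad Q_W^*=e^{W}Q^*e^{-W}.
\]
Since $Q_W^2=0$, every $\phi\in C_0^\infty\otimes\mathbb{C}^{2^d}$ satisfies
\[
\langle\pauli\phi,\phi\rangle=\|Q_W\phi\|^2+\|Q_W^*\phi\|^2.
\]
If $\psi\in\ker\pauli$, there are such $\phi_n$ with $\phi_n\to\psi$ and $\pauli\phi_n\to0$ in $L_2$. Then $Q_W\phi_n\to0$ and $Q_W^*\phi_n\to0$, so that, in the sense of distributions,
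\begin{equation}\label{eq:uv}
Qu=0\quad\text{and}\quad Q^*v=0,\qquad\text{where } u=e^{W}\psi,\quad v=e^{-W}\psi.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:W}
If $B$ is as in Theorem~\ref{thm:main}, then $B=2i\dd\dbar W$ for a smooth, real and bounded function $W$.
\end{lemma}

\begin{prf}
Let $G(y)=-\kappa_d|y|^{2-2d}$ be the fundamental solution of the Laplacian in $\mathbb{R}^{2d}$, and define, coefficient by coefficient,
\[
N(x)=\int G(y)B(x-y)\,\ed\lambda(y).
\]
Put $g(y)=|y|^{2-2d}(1+|y|)^{-\rho}$, which is integrable since $\rho>2$. According to which of $|y|$ and $|x-y|$ is the smaller, $|y|^{2-2d}(1+|x-y|)^{-\rho}$ is at most $g(y)$ or at most $g(x-y)$. So the integral converges absolutely, and $N$ is bounded.

The form $N$ is a superposition of translates of $B$. It is therefore real, of type $(1,1)$ and, by Fubini's theorem, closed in the sense of distributions. Also $\Delta N=B$, so $N$ is smooth by elliptic regularity.

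Write $N=2i\sum_{j,k}n_{j,k}\,\ed z^j\wedge\ed\bz^k$. Since $N$ is real, so are the $n_{l,l}$. Since $N$ is closed,
\[
\dbar_k n_{j,l}=\dbar_l n_{j,k}\quad\text{and}\quad \dd_j n_{l,k}=\dd_l n_{j,k}\qquad\text{for all } j,k,l.
\]
The function $W=4\sum_l n_{l,l}$ is smooth, real and bounded, and
\[
\dd_j\dbar_kW=4\sum_l\dd_j\dbar_l n_{l,k}=4\sum_l\dd_l\dbar_l n_{j,k}=\Delta n_{j,k}.
\]
This says that $2i\dd\dbar W=\Delta N=B$.\qed
\end{prf}

Theorem~\ref{thm:main} now follows from the next statement.

\begin{thm}\label{thm:bounded}
If $B=2i\dd\dbar W$ with $W$ smooth, real and bounded, then $\dim\ker\pauli=0$.
\end{thm}

\begin{prf}
Let $\psi\in\ker\pauli$. As $W$ is bounded, the spinors $u$ and $v$ in~\eqref{eq:uv} are in $L_2$. The unitary Fourier transform turns $Q$ into multiplication by the matrix
\[
q=q(\xi)=\sum_{j=1}^d(\xi_{2j-1}+i\xi_{2j})c_j,
\]
and $Q^*$ into multiplication by $q^*$. Thus $q\hat u=0$ and $q^*\hat v=0$ almost everywhere. By~\eqref{eq:car} we have $q^*q+qq^*=|\xi|^2$. With $(\cdot,\cdot)$ the inner product in $\mathbb{C}^{2^d}$, it follows that
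\[
|\xi|^2(\hat u,\hat v)=(q\hat u,q\hat v)+(q^*\hat u,q^*\hat v)=0
\]
almost everywhere. Plancherel's theorem gives $\|\psi\|^2=\langle u,v\rangle=\langle\hat u,\hat v\rangle=0$.\qed
\end{prf}

This completes the proof of Theorem~\ref{thm:main}. The same proof works with $(1+|x|)^{-\rho}$ replaced by $w(|x|)$, for any bounded decreasing function $w$ with $\int_0^\infty t\,w(t)\,\ed t<\infty$.

\section{Quadratically decaying magnetic fields}\label{sec:log}

For quadratically decaying fields the scalar potential may grow logarithmically. The identity $\|\psi\|^2=\langle u,v\rangle$ is still useful, once the Fourier transform is replaced by complex dilations. For real $\Phi$, let $N_d(\Phi)$ count the monomials in $d$ variables whose degree is smaller than $|\Phi|-d$.

\begin{thm}\label{thm:log}
Let $B=2i\dd\dbar W$ with $W$ smooth and real, and suppose that $W(z)+\Phi\log(1+|z|)$ is bounded. Then $\dim\ker\pauli=N_d(\Phi)$.
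\end{thm}

The hypothesis holds if $e^{-W(z)}|z|^{-\Phi}$ has a finite positive limit at infinity, which is the case considered in~\cite{og}. In that case the inequality $\dim\ker\pauli\geq N_d(\Phi)$ is due to Ogurisu, and equality for $|\Phi|<d$ is due to Persson. Equality for $|\Phi|\geq d$ is left open in~\cite{pe}, and we know of no earlier proof.

We write $\|f\|_t=\|(1+|z|)^tf\|$ and $M=\sum_jc_j^*c_j$. By~\eqref{eq:car} the matrices $c_j^*c_j$ are commuting orthogonal projections. Conjugation by $\gamma^{2j-1}$ replaces the $j$th of them by its complement and fixes the others. Their $2^d$ joint eigenspaces thus have the same dimension, which must be one. So $M$ has the eigenvalues $0,1,\ldots,d$, and $\ker M=\bigcap_j\ker c_j$ is spanned by a unit vector $\omega$. Moreover,
\begin{equation}\label{eq:grading}
MQ=Q(M-1),\qquad MQ^*=Q^*(M+1).
\end{equation}

\begin{lemma}\label{lem:orth}
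Let $\Phi>0$ and $m\in\{1,\ldots,d\}$. Let $u$ and $v$ be smooth spinors such that $\|u\|_\Phi<\infty$, $Qu=0$ and
\begin{equation}\label{eq:v}
\|v\|_{-\Phi}<\infty,\qquad Q^*v=0,\qquad Mv=mv.
\end{equation}
Then $\langle u,v\rangle=0$.
\end{lemma}

\begin{prf}
For $s\in\mathbb{C}\setminus\{0\}$ put $v_s(z)=v(sz)$ and $h_v(s)=\langle u,s^mv_s\rangle$. A change of variables gives
\begin{equation}\label{eq:scale}
\|v_s\|_{-\Phi}^2=|s|^{2\Phi-2d}I_v(|s|),\qquad
I_v(t)=\int\frac{|v(z)|^2}{(t+|z|)^{2\Phi}}\,\ed\lambda(z).
\end{equation}
In particular, $\|v_s\|_{-\Phi}$ is locally bounded for $s\neq0$, and $h_v$ is well defined.

We first show that $h_v$ is holomorphic, using the homotopy formula behind the Poincar\'e lemma. With $A=\sum_jz^jc_j$, the relations~\eqref{eq:car} give
\[
Q^*A+AQ^*=-2i\Bigl(M+\sum_jz^j\dd_j\Bigr).
\]
Since $Q^*v_s=0$ and $\sum_jz^j\dd_jv_s=s\,\dd v_s/\dd s$, we obtain
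\[
\frac{\dd}{\dd s}(s^mv_s)=\frac i2\,s^{m-1}Q^*(Av_s).
\]
Take $\chi\in C_0^\infty$ equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq2$. Put $\chi_R(z)=\chi(z/R)$ and $h^R(s)=\langle\chi_Ru,s^mv_s\rangle$. As $Qu=0$, the spinor $Q(\chi_Ru)$ is supported in $R\leq|z|\leq2R$ and bounded by $C|u|/R$, while $|Av_s|\leq C|z||v_s|$. Hence
\[
\Bigl|\frac{\dd h^R}{\dd\bar s}\Bigr|=\frac12|s|^{m-1}\bigl|\langle Q(\chi_Ru),Av_s\rangle\bigr|
\leq C|s|^{m-1}\int_{|z|\geq R}|u||v_s|\,\ed\lambda.
\]
By the Cauchy-Schwarz inequality and~\eqref{eq:scale}, $\dd h^R/\dd\bar s\to0$ and $h^R\to h_v$ locally uniformly as $R\to\infty$. So $h_v$ is holomorphic in $\mathbb{C}\setminus\{0\}$, for every smooth $v$ satisfying~\eqref{eq:v}.

Next write $v=p+r$, where $p$ is the sum of the terms of degree smaller than $\Phi-d$ in the Taylor series of $v$ at the origin. (If $\Phi\leq d$ then $p=0$.) Each homogeneous part of $p$ has finite norm $\|\cdot\|_{-\Phi}$, and is annihilated by $Q^*$ and by $M-m$. Thus $p$ and $r$ both satisfy~\eqref{eq:v}. The holomorphic function $h_p$ is a polynomial in $s$ and $\bar s$ which is divisible by $\bar s$, since $m\geq1$. Therefore $h_p=0$.

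It remains to treat $h_r$. By dominated convergence, $I_r(t)\to0$ as $t\to\infty$. For $0<|z|\leq1$ we have $|r(z)|\leq C|z|^{\Phi-d}$, so for $0<t<1$
\[
I_r(t)\leq C+C\int_0^1\frac{\tau^{2\Phi-1}}{(t+\tau)^{2\Phi}}\,\ed\tau\leq C\bigl(1+\log(1/t)\bigr).
\]
Put $\mu=m+\Phi-d$. By~\eqref{eq:scale} and Cauchy's estimate, the coefficient of $s^k$ in the Laurent series of $h_r$ has modulus at most
\[
\|u\|_\Phi\,t^{\mu-k}I_r(t)^{1/2}\qquad\text{for every } t>0.
\]
Letting $t\to\infty$ if $k\geq\mu$, and $t\to0$ if $k<\mu$, we find that $h_r=0$. Hence $\langle u,v\rangle=h_p(1)+h_r(1)=0$.\qed
\end{prf}

\begin{prf}[of Theorem~\ref{thm:log}]
The case $\Phi=0$ is Theorem~\ref{thm:bounded}. Replacing $(z^j,c_j,W)$ by $(\bz^j,c_j^*,-W)$ interchanges $Q_W$ and $Q_W^*$ and changes the sign of $\Phi$. We may therefore take $\Phi>0$.

Zero modes are smooth, by ellipticity, and satisfy~\eqref{eq:uv}. Conversely, a smooth $\psi\in L_2$ satisfying~\eqref{eq:uv} solves $\dirac^2\psi=0$, and so lies in $\ker\pauli$ by essential self-adjointness. In view of~\eqref{eq:grading}, the kernel is the direct sum of its subspaces on which $M\psi=m\psi$, $0\leq m\leq d$. By the assumption on $W$, the norms $\|u\|_\Phi$ and $\|v\|_{-\Phi}$ are both comparable to $\|\psi\|$.

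If $m\geq1$, Lemma~\ref{lem:orth} gives $\|\psi\|^2=\langle u,v\rangle=0$.

If $m=0$, then $v=f\omega$ for a scalar function $f$, and $Qu=0$ holds automatically. The vectors $c_j^*\omega$ are orthonormal, so $Q^*v=0$ means that $f$ is entire in $\bz^1,\ldots,\bz^d$. Distinct monomials in these variables are orthogonal on every sphere centered at the origin, and a monomial of degree $k$ has finite norm $\|\cdot\|_{-\Phi}$ exactly when $k<\Phi-d$. The admissible $f$ thus form a space of dimension $N_d(\Phi)$.\qed
\end{prf}

\end{document}
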